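\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title{An elementary proof that length perturbations of a quantum graph
preserve the number of resolvent poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exner and Lipovsk\'y showed that a small change of edge lengths locally
preserves the number of resolvent poles of a quantum graph with leads,
counted with multiplicity. We derive this from two short identities which
express the resolvent and the inverse of one finite matrix through each
other. The argument covers every self-adjoint coupling and every complex
momentum, and it makes the nondegeneracy assumption of the original theorem
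unnecessary.
\end{abstract}

\section{Introduction}

Quantum graphs with semi-infinite leads are among the few systems whose
resonances can be located by linear algebra; the book \cite{BK} may serve as
an entry to the literature. If some edges have commensurate lengths, such a
graph may have eigenvalues inside the continuous spectrum, and these
typically become resonances once the lengths are detuned. The general result
about this process is due to Exner and Lipovsk\'y \cite[Theorem~5.3]{EL}: a
resolvent pole of multiplicity $d$ gives rise to poles whose multiplicities
add up to $d$. Our purpose is to give a simpler proof of it.

The claim has two ingredients. One is that the zeros of a holomorphic
determinant are stable, which is classical. The other is that the order of
such a zero is the multiplicity of the resolvent pole, and this is where the
work lies. In \cite{EL} the poles are located by complex scaling, the leads
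are eliminated in favour of an energy-dependent coupling, and two lemmata on
holomorphic functions are applied to the resulting determinant. The
elimination requires an extra assumption, and the two multiplicities are
tacitly identified. Their equality was proved by Davies and Pushnitski
\cite[Theorem~3.1]{DP} for Kirchhoff coupling and nonzero momentum. They
devote two sections to it, using a complex-scaled resolvent identity, the
Dirichlet-to-Neumann map and a trace formula, and remark that they did not
find a completely elementary argument. Lee and Zworski \cite{LZ}, again for
Kirchhoff coupling, treat length perturbations by transplanting the operators
to a common Hilbert space and using black-box scattering theory.

None of these tools will be needed. The resolvent is obtained from the inverse
of the matrix of matching conditions by multiplying by entire functions and
adding an entire function. We observe that the converse is true as well. Since
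such operations cannot raise the multiplicity of a pole, the multiplicities
coincide, and Rouch\'e's theorem finishes the proof.

Let us say what is borrowed. The first of the two identities is the textbook
construction of a Green function \cite{Na}; see \cite{KS} for a version on
graphs. The way we measure poles and the local diagonalization of a matrix
function are standard \cite{BGK,GS}. The idea of reading the multiplicities of
an unbounded operator off a holomorphically related matrix was developed
abstractly by Kaashoek and Verduyn Lunel \cite{KV}. Our contribution is the
short direct route for graphs, and no result of these works is used in it.

After fixing the notation we look at an example showing what has to be
counted. In the closing section we prove the theorem, and then check that our
count agrees with the other ones in use.

\section{Preliminaries}

\subsection{The graph and its resolvent}

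Let $\Gamma$ have $N$ finite edges $[0,l_j]$ and $M$ leads $[0,\infty)$, and
put $n=2N+M$. A function $\psi$ on $\Gamma$ has components $f_j$ on the finite
edges and $g_j$ on the leads. Let $\Psi,\Psi'\in\C^n$ list its values and its
derivatives at all the edge ends, the latter taken in the direction away from
the vertex. As in \cite{EL}, the topology and the coupling are both encoded in
one unitary $n\times n$ matrix $U$. We write
\[
  L\psi=-\psi''\,,\qquad B\psi=(U-I)\Psi+i(U+I)\Psi'\,.
\]
The self-adjoint Hamiltonian $H$ is the restriction of $L$ to those functions
of the edgewise Sobolev space $W^{2,2}(\Gamma)$ which satisfy $B\psi=0$.

To continue the resolvent one has to localize it. Fix any $\rho>0$, let
$\Gamma_\rho$ be the graph with the leads cut at $x=\rho$, and put
$X=L^2(\Gamma_\rho)$, $Y=W^{2,2}(\Gamma_\rho)$. For $\mathrm{Im}\,k>0$ and
$k^2\notin\sigma(H)$, the operator $R(k):X\to Y$ extends a function by zero,
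applies $(H-k^2)^{-1}$, and restricts the result to $\Gamma_\rho$. We will see
that $R$ continues meromorphically to $\C$ and that neither its poles nor
their multiplicities depend on $\rho$. These are the \emph{resolvent poles}.

\subsection{Multiplicity of a pole}

Let $Q(k)$ be a function meromorphic at $k_0$ whose values are bounded
operators between two Hilbert spaces. The \emph{multiplicity} $m(Q,k_0)$ is
the dimension of the space of principal parts at $k_0$ of the functions
$Q(k)\varphi(k)$, where $\varphi$ runs through the vector functions
holomorphic near $k_0$. It vanishes exactly when $Q$ is regular at $k_0$. For
$Q=R$ and $k_0\ne0$ it is the rank of the residue in the energy variable, and
also the algebraic multiplicity given by complex scaling; we verify this in
Sec.~\ref{other}.

If $P_0,P_1,P_2$ are operator functions holomorphic near $k_0$, then
\begin{equation}\label{mono}
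  m(P_0+P_1QP_2,k_0)\le m(Q,k_0)\,.
\end{equation}
Indeed, the principal part of $(P_0+P_1QP_2)\varphi$ is obtained from that of
$Q(P_2\varphi)$ by a fixed linear map: multiply by $P_1$ and discard the
regular part.

\subsection{Solutions on the edges}

For $v=(a_1,b_1,\dots,a_N,b_N,c_1,\dots,c_M)\in\C^n$ let $E(k)v$ be the
outgoing solution of $(L-k^2)\psi=0$ given by
\[
  f_j(x)=a_j\,\frac{\sin kx}{k}+b_j\cos kx\,,\qquad g_j(x)=c_j\,\e^{ikx}\,.
\]
The map $T:Y\to\C^n$ which lists the numbers $f_j'(0)$, $f_j(0)$, $g_j(0)$
recovers the coefficients, so $TE(k)=I$. A particular solution $G(k)\varphi$
of $(L-k^2)\psi=\varphi\in X$ is given on the finite edges and on the leads,
respectively, by
\[
  -\int_0^x\frac{\sin k(x-y)}{k}\,\varphi(y)\,\dd y
  \qquad\text{and}\qquad
  \int_0^\rho\frac{\sin kx_<}{k}\,\e^{ikx_>}\varphi(y)\,\dd y\,,
\]
where $x_<=\min(x,y)$ and $x_>=\max(x,y)$. Both $E(k):\C^n\to Y$ and
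$G(k):X\to Y$ are entire in $k$. For $\mathrm{Im}\,k>0$ the same formulae,
read on the whole leads, define elements of $W^{2,2}(\Gamma)$.

Next we fix a linear map $J:\C^n\to Y$ such that $Jv$ is smooth on each edge,
vanishes near the cuts, and has the boundary data $\Psi=-v/2$, $\Psi'=-iv/2$.
Then $BJ=I$. Finally, the matrix of matching conditions and its determinant
are
\[
  A(k)=BE(k)\,,\qquad F(k)=\det A(k)\,.
\]
The function $F$ is a polynomial in $k$, $\cos kl_j$ and $k^{-1}\sin kl_j$.
Hence it is entire in $k$ and jointly continuous in $k$ and the lengths.

\section{An example}\label{example}

Take one edge $[0,l]$ with the Neumann condition at $0$, and attach a lead at
$l$ by a $\delta$-coupling of strength $\alpha>0$, that is, $f(l)=g(0)$ and
$g'(0)-f'(l)=\alpha g(0)$. Up to a nonvanishing factor, $F$ is
\[
  h(k)=2ik-\alpha\,(1+\e^{2ikl})\,,
\]
and at each of its zeros there is just one outgoing solution up to a multiple.
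The equations $h=h'=0$ are solvable only if $\alpha l\,\e^{\alpha l+1}=1$, in
which case $k=-i(\alpha l+1)/(2l)$ is a double zero. It splits into two simple
ones when $l$ changes. Thus the number of independent outgoing solutions is
\emph{not} preserved, and the theorem needs the finer count defined above.

The example also shows that the extra assumption of \cite{EL},
\begin{equation}\label{extra}
  \det Z(k_0)\ne0\,,\qquad Z(k):=(1-k)U_4-(1+k)I\,,
\end{equation}
where $U_4$ is the block of $U$ referring to the leads, does exclude some
resonances. Here $U_4=2/(2+i\alpha)-1$, so (\ref{extra}) fails at
$k_0=-1-i\alpha$. For $l\in(0,\pi/4)$ and $\alpha=2\cot 2l$ we find
\[
  h(k_0)=\alpha\,\e^{-2il}\Big(\frac1{\cos 2l}-\e^{4l\cot 2l}\Big)\,.
\]
The bracket tends to $1-\e^2$ at one end of the interval and to $+\infty$ at
the other, so it vanishes for some $l$.

\section{The general case}

\subsection{Resolvent poles as zeros of the determinant}

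The argument rests on the following pair of identities.

\begin{lemma}\label{two}
The function $F$ does not vanish identically, $R$ continues meromorphically to
$\C$, and
\begin{align}
  R&=G-E\,A^{-1}\,BG\,,\label{there}\\
  A^{-1}&=TJ-T\,R\,(L-k^2)J\,.\label{back}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathrm{Im}\,k>0$. The solutions of $(L-k^2)\psi=0$ in $W^{2,2}(\Gamma)$
are the functions $E(k)v$, so $H-k^2$ is injective exactly when $F(k)\ne0$. By
self-adjointness this is the case if $k^2$ is not real.

Suppose that $F(k)\ne0$. The function $G\varphi-EA^{-1}BG\varphi$ is
annihilated by $B$, and $L-k^2$ maps it to $\varphi$. This proves
(\ref{there}). Likewise $Jv-EA^{-1}v$, with $Jv$ extended by zero, is
annihilated by $B$, and $L-k^2$ maps it to $(L-k^2)Jv\in X$. Hence
\[
  J-EA^{-1}=R\,(L-k^2)J\,,
\]
and applying $T$ we get (\ref{back}). The right-hand side of (\ref{there}) is
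meromorphic in $\C$ and provides the continuation of $R$. Then (\ref{back})
persists by the identity theorem.
\end{proof}

\begin{lemma}\label{order}
For every $k_0\in\C$ the multiplicity $m(R,k_0)$ equals the order of vanishing
of $F$ at $k_0$.
\end{lemma}

\begin{proof}
Applying (\ref{mono}) to (\ref{there}) and to (\ref{back}) we obtain
$m(R,k_0)=m(A^{-1},k_0)$.

Now perform Gaussian elimination on the rows and columns of $A$, always taking
for the pivot an entry of the remaining block with the lowest order of
vanishing at $k_0$. The pivot is not identically zero because $F\not\equiv0$,
and all the multipliers are holomorphic near $k_0$. This yields
\[
  A=P_1DP_2\,,\qquad
  D=\mathrm{diag}\big((k-k_0)^{\nu_1},\dots,(k-k_0)^{\nu_n}\big)\,,
\]
with integers $\nu_j\ge0$ and with $P_1,P_2$ holomorphic and invertible near
$k_0$. Using (\ref{mono}) in both directions again, we get
$m(A^{-1},k_0)=m(D^{-1},k_0)=\nu_1+\dots+\nu_n$, which is the order of
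$\det A$ at $k_0$.
\end{proof}

\subsection{Conservation of the number of poles}

\begin{theorem}\label{main}
Let $\Gamma$ have an arbitrary unitary coupling matrix $U$, and let $k_0\in\C$
be a resolvent pole of multiplicity $d$. Denote by $\Gamma_\varepsilon$ the
graph with the same coupling and the edge lengths $l_j(1+\varepsilon_j)$,
$\varepsilon\in\mathbb{R}^N$. Let $\delta>0$ be so small that $k_0$ is the
only pole of $\Gamma$ with $|k-k_0|\le\delta$. Then there is an
$\varepsilon_0>0$ such that for $|\varepsilon|<\varepsilon_0$ the
multiplicities of the resolvent poles of $\Gamma_\varepsilon$ in the disc
$|k-k_0|<\delta$ add up to $d$.
\end{theorem}

\begin{proof}
By Lemma~\ref{order} we have to count the zeros of the determinant
$F_\varepsilon$ of $\Gamma_\varepsilon$, knowing that $F$ has $d$ zeros in the
disc and none on its boundary. By continuity, $|F_\varepsilon-F|<|F|$ on the
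boundary for all small $\varepsilon$. Rouch\'e's theorem then shows that
$F_\varepsilon$ also has $d$ zeros in the disc.
\end{proof}

This is \cite[Theorem~5.3]{EL} without the assumption (\ref{extra}). The same
proof allows the unitary matrix $U$ to be perturbed together with the lengths.

\subsection{Other ways of counting}\label{other}

The proof is complete. We finish by checking that the theorem holds for each
of the customary meanings of multiplicity.

\medskip\noindent
\emph{Zeros of the determinants of \cite{EL}.} That paper uses $\sin kx$ in
place of $k^{-1}\sin kx$, so its full determinant is $k^NF(k)$. The block of
$A$ referring to the leads is $Z(k)$, and passing to the energy-dependent
coupling means taking the Schur complement of this block. Moving the origin to
the midpoint of each edge is a change of basis with determinant one. The
function whose zeros are counted in \cite[Theorem~5.3]{EL} is therefore
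$k^NF(k)/\det Z(k)$. Under (\ref{extra}) the factor $k^N/\det Z(k)$ is
holomorphic near $k_0$, and it does not depend on the lengths. Hence this
count is preserved too, the case $k_0=0$ included.

\medskip\noindent
\emph{Rank of the residue.} Let $k_0\ne0$. Since $m(R,k_0)$ is the dimension
of a space of meromorphic germs modulo holomorphic ones, it may be computed in
the local coordinate $\lambda=k^2$. Put $\lambda_0=k_0^2$ and let $R_j$,
$j\ge1$, be the coefficient of $(\lambda-\lambda_0)^{-j}$ in $R$. It has
finite rank by (\ref{there}). We claim that
\begin{equation}\label{rank}
  m(R,k_0)=\mathrm{rank}\,R_1\,.
\end{equation}
If $\sum_{j\ge1}\psi_j(\lambda-\lambda_0)^{-j}$ is the principal part of
$R\varphi$ with $\varphi$ holomorphic, then $(L-\lambda)R\varphi=\varphi$
gives $\psi_{j+1}=(L-\lambda_0)\psi_j$. A principal part is thus determined by
its residue $\psi_1$, and these residues fill the space $\sum_j\Ran R_j$. On
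the other hand, $R(L-\lambda)\chi=\chi$ holds for smooth $\chi$ supported in
the interior of the edges of $\Gamma_\rho$, which gives
$R_{j+1}\chi=R_j(L-\lambda_0)\chi$. Such $\chi$ are dense in $X$ and
$\Ran R_j$ is closed, so $\Ran R_{j+1}\subset\Ran R_j$, and (\ref{rank})
follows. If there are no leads, all our functions are even in $k$, and the
whole argument can be run in the variable $\lambda$, the point $\lambda_0=0$
included.

\medskip\noindent
\emph{Complex scaling.} Let $k_0\ne0$ and choose $\omega=\e^\theta$ with
$\mathrm{Im}\,(k_0\omega)>0$. Up to a similarity, the scaled operator
$H_\theta$ arises by replacing $\dd/\dd x$ with $\omega^{-1}\dd/\dd x$ on the
leads, both in $L$ and in $B$. Take $X=L^2(\Gamma)$ and $Y=W^{2,2}(\Gamma)$,
and on the leads use $\e^{ik\omega x}$ in $E$ and the kernel
$\omega k^{-1}\sin(k\omega x_<)\,\e^{ik\omega x_>}$ in $G$. This kernel
represents $\omega^2$ times the Dirichlet resolvent of the halfline at
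$(k\omega)^2$, so $E$ and $G$ are holomorphic in the halfplane
$\mathrm{Im}\,(k\omega)>0$. The matrix $A=BE$ is unchanged. The proofs of
(\ref{there}), (\ref{back}), Lemma~\ref{order} and (\ref{rank}) now apply word
for word to $(H_\theta-k^2)^{-1}$ in that halfplane. Here $-R_1$ is the Riesz
projection, so the algebraic multiplicity of $k_0^2$ as an eigenvalue of
$H_\theta$ is again the order of $F$ at $k_0$.

\end{document}
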